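\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\coup}{\mathscr{C}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\eccout}{\operatorname{ecc}^{\operatorname{out}}}
\newcommand{\dnp}{d_{\mathcal{N},p}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title{The hierarchy of Gromov-Wasserstein lower bounds\\ for networks via rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

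\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Chowdhury and M\'emoli's hierarchy of lower bounds
for the network Gromov-Wasserstein distance, including the three equalities that
reduce these bounds to transport on the real line. Rounding the edge weights
replaces the theory of analytic sets and the disintegration of measures. The proof
treats all $p\in[1,\infty]$ together and holds on arbitrary probability spaces. One
equality sign in the original statement must be read as an inequality. We show this
with a two-node example, and we also prove a corrected form of that equality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and related literature}

A directed, weighted network can be modeled by a probability space of nodes together
with a real weight on each ordered pair of nodes. The Gromov-Wasserstein (GW) distance
compares two such objects by searching for a coupling of the nodes under which the
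weights nearly agree. This search is a nonconvex quadratic problem, so one often
settles for a lower bound. M\'emoli \cite{m07,m11} introduced three such bounds for
metric measure spaces, known as the First, Second and Third Lower Bounds (FLB, SLB,
TLB). Chowdhury and M\'emoli \cite[Theorem 24]{cm} extended them to networks and
showed that each one \emph{equals} an expression built from Wasserstein distances
on $\R$. A version for weights in a metric space, with a proof along the same outline,
appears in \cite[\S5.1]{bmnn}.

The inequalities in this hierarchy take a line each. The difficulty lies in the
equalities, all of which are instances of the identity
\begin{equation}\label{eq:key}
\inf_{\mu\in\coup(\mu_X,\mu_Y)}\norm{f-g}_{L^p(\mu)}=W_p(f_*\mu_X,g_*\mu_Y),
\qquad f:X\to\R,\quad g:Y\to\R.
\end{equation}
The general proofs of \eqref{eq:key} that we know go through \emph{exact lifting}:
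every coupling $\nu$ of the pushforwards is shown to be the image of a coupling of
$\mu_X$ and $\mu_Y$. A recent instance is \cite[Theorem 3.2]{sr}.

In \cite{cm} the lift comes from the theory of analytic sets and a lemma of
Varadarajan \cite{var}. That lemma gives a measure with image $\nu$, but does not
control its marginals (for constant $f$ and $g$, every probability measure has the
right image), so a further argument is needed. The shortest complete argument known
to us is the standard one. One disintegrates $\mu_X$ along $f$ and $\mu_Y$ along $g$,
and forms $\int\mu_X^s\otimes\mu_Y^t\,d\nu(s,t)$. Equivalently, one applies the gluing
lemma \cite[Lemma 7.6]{vil} twice. The work is then done by the existence theorem for
regular conditional probabilities on Polish spaces.

We use discretization instead, and the devices involved are not new. Lifting on
discrete spaces is due to Schmitzer and Schn\"orr \cite[Proposition 4.5]{ss}. Our
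formula \eqref{eq:lift} is that of the \emph{block approximation} of Carlier, Duval,
Peyr\'e and Schmitzer \cite[Definition 2.9]{cdps}, with level sets in place of cubes;
see \cite{bcd} for its use when $p=\infty$. Discretizing in order to avoid
disintegration is an idea used by Cl\'ement and Desch \cite{cd} for the triangle
inequality of $W_p$, and by Janson \cite[\S6]{jan} for the cut metric.

\subsection{Contributions}

We observe that the hierarchy does not need exact lifting. Each side of \eqref{eq:key}
moves by at most $\e$ when $f$ and $g$ are rounded to multiples of $\e$, and after
rounding the two sides are the same finite problem. This removes the one deep
ingredient from the proof. We use no analytic sets, disintegration, gluing, duality or
narrow compactness, and no topology on the node sets. What remains is Tonelli's theorem,
Minkowski's inequality and one explicit density. The same rounding shows that the cost
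function in the TLB is measurable, a point left implicit in \cite{cm}. For the
inequalities we keep the arguments of \cite{m11,cm}.

We also correct one sign in the statement (Remark \ref{rem:sign}).

\subsection{Organization of the paper}

\S\ref{sec:networks} recalls networks and the GW distance. The hierarchy is stated and
proved in full in \S\ref{sec:hierarchy}. The correction is treated in
\S\ref{sec:bilinear}, on which the proof does not depend.

\subsection{Notation and basic terminology}

Fix $p\in[1,\infty]$ throughout. Products carry the product $\sigma$-field, and
$f_*\mu$ is the image of a measure $\mu$ under a map $f$. For a finite set $S$, we view
the set $\prob(S)$ of probability measures as a simplex in $\R^S$. If $\mu,\nu$ are
probability measures and $h$ is bounded and measurable, then by Tonelli's theorem
$z\mapsto\norm{h(z,\cdot)}_{L^p(\nu)}$ is measurable and
\begin{equation}\label{eq:tonelli}
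\norm{h}_{L^p(\mu\otimes\nu)}
=\big\|\,z\mapsto\norm{h(z,\cdot)}_{L^p(\nu)}\big\|_{L^p(\mu)}.
\end{equation}
(Apply it to $|h|^p$ if $p<\infty$, and to the indicators of the sets $\{|h|>c\}$ if
$p=\infty$.)

\section{The structure of measure networks}\label{sec:networks}

\subsection{Networks and couplings}

\begin{definition}
A \emph{network} $(X,\w_X,\mu_X)$ consists of a probability space $(X,\mu_X)$ and a
bounded measurable function $\w_X:X\times X\to\R$.
\end{definition}

The networks of \cite{cm} are the special case in which $X$ is Polish and $\mu_X$ is a
Borel measure of full support.

We write $\coup(\mu_X,\mu_Y)$, or just $\coup$, for the set of \emph{couplings}, i.e.\
probability measures on $X\times Y$ whose marginals are $\mu_X$ and $\mu_Y$. It contains
$\mu_X\otimes\mu_Y$. For bounded measurable $f:X\to\R$ and $g:Y\to\R$, put
\[
D_p(f,g):=\inf_{\mu\in\coup(\mu_X,\mu_Y)}\norm{f-g}_{L^p(\mu)},
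\]
where $f-g$ stands for $(x,y)\mapsto f(x)-g(y)$.

\begin{example}[Wasserstein distance]\label{ex:wass}
Let $\alpha,\beta$ be Borel probability measures on a bounded interval $J$. Their
Wasserstein distance is
$W_p(\alpha,\beta):=\inf_{\nu\in\coup(\alpha,\beta)}\norm{s-t}_{L^p(\nu)}$, where $s,t$
are the two coordinates. Thus $W_p(\alpha,\beta)$ is the value of $D_p$ on the identity
maps of $(J,\alpha)$ and $(J,\beta)$.
\end{example}

\subsection{The network Gromov-Wasserstein distance}

Given two networks, let $\w_X-\w_Y$ denote the function
$((x,y),(x',y'))\mapsto\w_X(x,x')-\w_Y(y,y')$. Their GW distance is
\[
\dnp(X,Y):=\frac12\inf_{\mu\in\coup}\norm{\w_X-\w_Y}_{L^p(\mu\otimes\mu)}.
\]
We never need this infimum to be attained.

\section{Invariants and lower bounds}

\subsection{A hierarchy of lower bounds}\label{sec:hierarchy}

The bounds involve the \emph{size}, the \emph{outgoing eccentricity} and the
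\emph{outgoing joint eccentricity}:
\begin{align*}
\size_p(X)&:=\norm{\w_X}_{L^p(\mu_X^{\otimes2})},\\
\eccout_{p,X}(x)&:=\norm{\w_X(x,\cdot)}_{L^p(\mu_X)},\\
\eccout_{p,X,Y}(x,y)&:=D_p\big(\w_X(x,\cdot),\w_Y(y,\cdot)\big).
\end{align*}
By \eqref{eq:tonelli}, $\eccout_{p,X}$ is measurable and its $L^p(\mu_X)$ norm is
$\size_p(X)$. The \emph{incoming} versions use $\w_X(\cdot,x)$ and $\w_Y(\cdot,y)$
instead.

\begin{theorem}[Hierarchy of lower bounds; Theorem 24, \cite{cm}]\label{thm:main}
Let $(X,\w_X,\mu_X)$ and $(Y,\w_Y,\mu_Y)$ be networks, let $p\in[1,\infty]$, and put
$C(x,y):=W_p\big(\w_X(x,\cdot)_*\mu_X,\w_Y(y,\cdot)_*\mu_Y\big)$. Then $C$ and
$\eccout_{p,X,Y}$ are measurable, and
\begin{align}
2\dnp(X,Y)
&\geq\inf_{\mu,\nu\in\coup}\norm{\w_X-\w_Y}_{L^p(\mu\otimes\nu)}
 \tag{BLB}\label{BLB}\\
&\geq\inf_{\mu\in\coup}\norm{\eccout_{p,X,Y}}_{L^p(\mu)}
 \tag{TLB}\label{TLB}\\
&\qquad=\inf_{\mu\in\coup}\norm{C}_{L^p(\mu)}
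 \tag{$\R$-TLB}\label{RTLB}\\
&\geq\inf_{\mu\in\coup}\norm{\eccout_{p,X}-\eccout_{p,Y}}_{L^p(\mu)}
 \tag{FLB}\label{FLB}\\
&\qquad=W_p\big((\eccout_{p,X})_*\mu_X,(\eccout_{p,Y})_*\mu_Y\big)
 \tag{$\R$-FLB}\label{RFLB}\\
&\geq|\size_p(X)-\size_p(Y)|,
 \tag{SzLB}\label{SzLB}\\[1ex]
2\dnp(X,Y)
&\geq\inf_{\sigma\in\coup(\mu_X^{\otimes2},\mu_Y^{\otimes2})}
 \norm{\w_X-\w_Y}_{L^p(\sigma)}
 \tag{SLB}\label{SLB}\\
&\qquad=W_p\big((\w_X)_*\mu_X^{\otimes2},(\w_Y)_*\mu_Y^{\otimes2}\big).
 \tag{$\R$-SLB}\label{RSLB}
\end{align}
The same statements hold for the incoming versions.
\end{theorem}

\begin{remark}\label{rem:sign}
In \cite{cm}, the bilinear bound \eqref{BLB} is joined to \eqref{TLB} by an equality
sign, although the proof there argues only for an inequality. The equality is false
(Example \ref{ex:strict}). It becomes true if $\nu$ may depend on $(x,y)$
(Proposition \ref{prop:kernel}). Every other relation above is as in \cite{cm}.
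\end{remark}

The proof rests on one lemma.

\begin{lemma}[Rounding]\label{lem:round}
Let $f,g$ be bounded measurable functions on probability spaces $(X,\mu_X)$,
$(Y,\mu_Y)$, with laws $\alpha:=f_*\mu_X$ and $\beta:=g_*\mu_Y$. For $\e>0$, let
$r(u):=\e\lfloor u/\e\rfloor$. Then
\begin{equation}\label{eq:round}
|D_p(f,g)-W_p(r_*\alpha,r_*\beta)|\leq\e.
\end{equation}
Consequently, $D_p(f,g)=W_p(\alpha,\beta)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:round}]
The functions $F:=r\circ f$ and $G:=r\circ g$ take finitely many values and have laws
$a:=r_*\alpha$ and $b:=r_*\beta$. Under any $\mu\in\coup(\mu_X,\mu_Y)$, the joint law of
$(F,G)$ is a matrix $P\in\coup(a,b)$. Conversely, given $P\in\coup(a,b)$, define
\begin{equation}\label{eq:lift}
d\mu(x,y):=\frac{P(F(x),G(y))}{a(F(x))\,b(G(y))}\,d\mu_X(x)\,d\mu_Y(y),
\qquad 0/0:=0.
\end{equation}
Integrating the density over $y$ gives $\sum_tP(F(x),t)/a(F(x))=1$ for almost every $x$,
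and likewise with $x$ and $y$ exchanged. So $\mu$ is a coupling, and it gives
$\{F=s\}\times\{G=t\}$ the mass $P(s,t)$. Hence $D_p(F,G)=W_p(a,b)$. Since $f-F$ and
$g-G$ take values in $[0,\e)$, the functions $f-g$ and $F-G$ differ by less than $\e$
everywhere. This proves \eqref{eq:round}.

Now let $J$ be a bounded interval containing the ranges of $f$ and $g$. The identity maps
of $(J,\alpha)$ and $(J,\beta)$ also have laws $\alpha$ and $\beta$. By
Example \ref{ex:wass}, \eqref{eq:round} for these maps reads
$|W_p(\alpha,\beta)-W_p(a,b)|\leq\e$. Therefore $|D_p(f,g)-W_p(\alpha,\beta)|\leq2\e$ for
every $\e>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Measurability.} Fix $\e>0$, and let $S$ be the finite set of values of $r\circ\w_X$
and $r\circ\w_Y$. The laws $a_x,b_y\in\prob(S)$ of $r\circ\w_X(x,\cdot)$ and
$r\circ\w_Y(y,\cdot)$ are measurable in $x$ and $y$ by Tonelli's theorem. Also $W_p$ is
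Borel on $\prob(S)^2$, because $\{W_p<c\}$ is the union, over rational $q<c$, of the images
of the compact sets $\{P\in\prob(S^2):\norm{s-t}_{L^p(P)}\leq q\}$ under the marginal map.
So $(x,y)\mapsto W_p(a_x,b_y)$ is measurable. By Lemma \ref{lem:round}, it converges
uniformly to $\eccout_{p,X,Y}=C$ as $\e\to0$.

\emph{Equalities.} Lemma \ref{lem:round}, applied to the pairs
\[
\big(\w_X(x,\cdot),\w_Y(y,\cdot)\big),\qquad
\big(\eccout_{p,X},\eccout_{p,Y}\big),\qquad(\w_X,\w_Y),
\]
gives \eqref{TLB}$=$\eqref{RTLB}, \eqref{FLB}$=$\eqref{RFLB} and
\eqref{SLB}$=$\eqref{RSLB}, respectively. The last pair is taken on
$(X^2,\mu_X^{\otimes2})$ and $(Y^2,\mu_Y^{\otimes2})$.

\emph{Inequalities.} For $\mu\in\coup$, the measure $\mu\otimes\mu$ is admissible in
\eqref{BLB} and, after reordering coordinates, in \eqref{SLB}. So both are at most
$2\dnp(X,Y)$. For $\nu\in\coup$ we have
$\norm{\w_X(x,\cdot)-\w_Y(y,\cdot)}_{L^p(\nu)}\geq\eccout_{p,X,Y}(x,y)$ by definition, so
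\eqref{eq:tonelli} gives \eqref{BLB}$\geq$\eqref{TLB}. Next, Minkowski's inequality gives
\[
D_p(f,g)\geq\big|\norm{f}_{L^p(\mu_X)}-\norm{g}_{L^p(\mu_Y)}\big|.
\]
For the first pair above this says
$\eccout_{p,X,Y}(x,y)\geq|\eccout_{p,X}(x)-\eccout_{p,Y}(y)|$, whence
\eqref{TLB}$\geq$\eqref{FLB}. For the second pair it says \eqref{FLB}$\geq$\eqref{SzLB}.

Finally, transposing both weight functions exchanges outgoing with incoming and leaves
$\dnp$, \eqref{BLB}, \eqref{SLB} and $\size_p$ unchanged. This gives the incoming versions.
\end{proof}

\begin{remark}[Exact lifting is strictly stronger]\label{rem:nolift}
A classical example shows that exact lifting fails in the generality of
Lemma \ref{lem:round}. Split $[0,1]$ into two sets $X,Y$ of outer Lebesgue measure one.
Give each the trace of Lebesgue measure, and let $f,g$ be the inclusions into $[0,1]$. Both
laws are uniform. Their diagonal coupling has no lift, because $f(x)\neq g(y)$ at every point
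of $X\times Y$. Nevertheless $D_p(f,g)=0$ by the lemma.
\end{remark}

\subsection{The bilinear bound and the TLB}\label{sec:bilinear}

We now justify Remark \ref{rem:sign}. In \eqref{BLB} a single $\nu$ must serve all pairs
$(x,y)$, whereas in \eqref{TLB} each pair chooses its own. For compact metric measure spaces
and $p=2$, the gap between the two is studied by Hur, Khoo and Wang \cite{hkw}. For networks
it appears already with two nodes.

\begin{example}\label{ex:strict}
Let $X=Y=\{0,1\}$ with uniform measures, $\w_X(x,x')=|x-x'|$ and $\w_Y(y,y')=y'$. Every row of
either weight function is uniformly distributed on $\{0,1\}$, so $C=0$ and \eqref{TLB}
vanishes. On the other hand, for each $(x',y')$ the quantity $|\w_X(x,x')-y'|$ is $0$ for one
value of $x$ and $1$ for the other. Under any $\mu\otimes\nu$, the node $x$ is uniform and
independent of $(x',y')$. Hence \eqref{BLB} equals $2^{-1/p}$, which is positive for every
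$p\in[1,\infty]$.
\end{example}

Call a family $\nu_\bullet=(\nu_z)_{z\in X\times Y}$ in $\coup$ \emph{measurable} if
$z\mapsto\nu_z(A)$ is measurable for each measurable set $A$. Write $\mu\otimes\nu_\bullet$ for
the measure $d\mu(z)\,d\nu_z(z')$. Tonelli's theorem, and with it \eqref{eq:tonelli}, holds for
such families with $\nu_z$ in the inner integral.

\begin{proposition}[Corrected equality]\label{prop:kernel}
The bound \eqref{TLB} equals the infimum of $\norm{\w_X-\w_Y}_{L^p(\mu\otimes\nu_\bullet)}$ over
all $\mu\in\coup$ and all measurable families $\nu_\bullet$ in $\coup$.
\end{proposition}

\begin{proof}
The infimum is at least \eqref{TLB} by \eqref{eq:tonelli}. For the converse, fix $\e>0$ and let
$S,a_x,b_y$ be as in the proof of Theorem \ref{thm:main}.

We first choose a matrix $P_{a,b}\in\coup(a,b)$ that is optimal for $W_p(a,b)$ and Borel in
$(a,b)\in\prob(S)^2$. Optimal matrices exist, since the cost has compact sublevel sets. Let $P$ be
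one whose support $E$ is minimal. We claim that the marginal map is injective on real matrices
supported in $E$. Otherwise some $Q\neq0$ supported in $E$ has zero marginals. If $p<\infty$,
choose its sign so that $\sum Q(s,t)|s-t|^p\leq0$. Since $Q$ has a negative entry, there is a
largest $\tau>0$ with $P+\tau Q\geq0$. This matrix is optimal and has smaller support, a
contradiction. Now for each $E\subseteq S^2$ with this injectivity property, fix a linear left
inverse $T_E:\R^S\times\R^S\to\R^E$ of the marginal map. By the claim, one of the finitely many
matrices $T_E(a,b)$ is an optimal coupling of $a$ and $b$. This is a Borel condition on $(a,b)$
for each $E$, so we may let $P_{a,b}$ be the first such matrix in a fixed ordering.

Define $\nu_{(x,y)}$ by \eqref{eq:lift}, with $F=r\circ\w_X(x,\cdot)$, $G=r\circ\w_Y(y,\cdot)$ and
$P=P_{a_x,b_y}$. The density is jointly measurable in all four nodes, so the family is measurable.
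By the proof of Lemma \ref{lem:round},
\[
\norm{\w_X(x,\cdot)-\w_Y(y,\cdot)}_{L^p(\nu_{(x,y)})}
\leq W_p(a_x,b_y)+\e\leq\eccout_{p,X,Y}(x,y)+2\e.
\]
Take $L^p(\mu)$ norms, infimize over $\mu$, and let $\e\to0$.
\end{proof}

\section{Discussion}

The hierarchy compares the values of infima, so couplings that are optimal up to $\e$ are enough
to prove it. Such couplings can be written down by conditioning on finitely many events. Exact
lifting asks for more, namely conditioning on individual values of $f$ and $g$. By
Remark \ref{rem:nolift}, any proof along that route must use some regularity of the node spaces,
whereas the theorem itself needs none. We have not reproved the exact lifting lemma of \cite{cm} or
the existence of optimal GW couplings, as neither is asserted or needed in Theorem \ref{thm:main}.

\end{document}
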